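\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defini}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbf R}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf On Tensor Products of Quasifree Representations of the Infinite Dimensional Symplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Tensor products of quasifree representations of $Sp(\infty)$ and of their contragredients arise from quasifree states of a CCR algebra with gauge group $O(k_+,k_-)$. We classify all representations obtained from such states up to quasi-equivalence. The signature is arbitrary, and the states need not be separable, primary, centred or gauge invariant. For primary states a tensor product determines its factors. The case of the group $O(1)$ corrects and completes the classification of Matsui and Shimada.

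\section{Introduction}

Let $V$ be an infinite dimensional real symplectic space, and let $Sp(\infty)$ be the union of the symplectic groups of its finite dimensional non-degenerate subspaces. Quadratic expressions in the field operators turn a quasifree state $\varphi_S$ of the CCR algebra of $V$ into a representation $q_S=q_S^+\oplus q_S^-$ of the Lie algebra $sp(\infty)$, and of the double cover of $Sp(\infty)$. These are the quasifree representations of Matsui and Shimada. Their main result \cite[Theorem 7.1]{MS} is a criterion for the quasi-equivalence of $q_S^\pm$ and $q_{S'}^\pm$ when the test function space is separable.

This class is closed neither under tensor products nor under contragredients. To enlarge it, take a real vector space $E$ with a symmetric form of signature $(k_+,k_-)$. Every quasifree state $\varphi$ of the CCR algebra of $V\otimes E$ gives a representation $q_\varphi$ of $sp(\infty)$. Product states give the tensor products of $k_+$ quasifree representations and $k_-$ contragredients, and other states couple the factors.

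For the CCR algebra itself the classification is known. Araki \cite{A} treated primary states, and Araki and Yamagami \cite{AY} treated all states of mean zero. Matsui and Yamagami \cite{MY} proved that two such states are quasi-equivalent or disjoint. Non-zero means are studied in \cite{Y}, and a recent treatment of the Araki--Yamagami theorem is \cite{CCS}. Restrictions of quasifree states of the CAR algebra to $U(1)$ and $\mathbf Z_2$ invariants were analysed by Baker \cite{Ba} and Matsui \cite{M}. Tensor products of Fock representations belong to the theory of Howe duality \cite{KV,H}, which Olshanskii \cite{O} developed for admissible representations of infinite dimensional groups; see also \cite{N}. We know of no earlier classification of the representations $q_\varphi$ for general quasifree states when $\dim E\ge2$.

The difficulty is that $q_\varphi$ only remembers the average of $\varphi$ over $O(E)$. For $\dim E\ge2$ this is a continuous mixture, and two mixtures with pairwise disjoint components need not be disjoint. We show that this cannot happen for quasifree states in a finite dimensional family (Theorem \ref{mix}).

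Our main result is Theorem \ref{main}. It decides, for two arbitrary quasifree states, whether $q_\varphi$ and $q_{\varphi'}$ are quasi-equivalent, whether one is quasi-contained in the other, and whether they are disjoint. The answer consists of a Hilbert--Schmidt condition modulo $O(E)$ and a comparison of two finite dimensional semi-algebraic sets. For primary states these sets are orbits, and tensor products have unique factorization. Without primarity even cancellation fails. For $\dim E=1$ we find that \cite[Theorem 7.1]{MS} needs a correction when exactly one of the states is pure. (Statement numbers of \cite{MS} refer to the arXiv version.)

Section 2 collects facts on quasifree states. In Section 3 we define $q_\varphi$ and reduce its classification to that of averaged states. Mixtures are treated in Section 4, and the main theorem is proved in Section 5. Section 6 applies it to $q_S^\pm$ and to tensor products. In the last section we determine the von Neumann algebra generated by $q_\varphi$ for primary states.

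\section{Quasifree States of the CCR Algebra}

Let $(X,\sigma)$ be a real vector space with a non-degenerate alternating form. The field operators satisfy $[B(x),B(y)]=i\sigma(x,y)$, and $W(x)=e^{iB(x)}$. For a finite dimensional non-degenerate subspace $F$, let $\B(F)$ be the type I factor generated by the $W(x)$, $x\in F$, in the Schr\"odinger representation. Let $\A=\A(X)$ be the union of the $\B(F)$. All states and representations are assumed to be normal on each $\B(F)$. By the Stone--von Neumann theorem, these are the regular representations of the Weyl relations. We write $\pi\sim\pi'$ for quasi-equivalence, and $\pi\prec\pi'$ if $\pi$ is quasi-equivalent to a subrepresentation of $\pi'$.

\begin{defini}
A \emph{covariance} is a positive semi-definite hermitian form $S=C+\frac i2\sigma$ on $X_{\mathbf C}$, where $C$ is a real symmetric form on $X$. For $m$ in the algebraic dual $X^*$, the \emph{quasifree state} $\varphi_{S,m}$ is defined by
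\[ \varphi_{S,m}(W(x))=\exp\bigl(im(x)-\tfrac12C(x,x)\bigr). \]
We put $\varphi_S=\varphi_{S,0}$.
\end{defini}

Positivity gives
\begin{equation}\label{unc}
\sigma(x,y)^2\le4C(x,x)C(y,y).
\end{equation}
Thus $C$ is an inner product, and $\sigma$ extends to the completion $X_S$. Let $\Lambda_S\subset X^*$ be the space of $C$-bounded functionals. By the closed graph theorem, $\Lambda_S=\Lambda_{S'}$ if and only if $C$ and $C'$ define equivalent norms. We call $S$ \emph{primary} if $\sigma$ is non-degenerate on $X_S$. This is the case in which $\varphi_{S,m}$ is a factor state.

Let $K_S$ be the completion of $X_{\mathbf C}$ for $2C$, with complex conjugation $\Gamma$. On $K_S$ the form $S$ is an operator with $\Gamma S\Gamma=1-S$. If it is a projection, $S$ is called a \emph{basis projection}. The GNS representation $\pi_S$ of $\varphi_S$ acts on the Fock space over the Hilbert space $\mathfrak h$ defined by $(X_{\mathbf C},S)$. There $W(x)$ is the Weyl operator of the image $\iota x\in\mathfrak h$, and $\|\iota x\|^2=C(x,x)$.

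\begin{defini}
Regard $S$ and $S'$ as operators on the completion of $X_{\mathbf C}$ for $C+C'$. We write $S\approx S'$ if $S^{1/2}-S'^{1/2}$ is a Hilbert--Schmidt operator. We write $\varphi_{S,m}\simeq\varphi_{S',m'}$ if
\[ S\approx S',\qquad \Lambda_S=\Lambda_{S'},\qquad m-m'\in\Lambda_S. \]
\end{defini}

We use two results of Araki and Yamagami. By \cite{AY}, $\pi_S\sim\pi_{S'}$ if and only if $\varphi_S\simeq\varphi_{S'}$. By \cite{AY0}, bounded operators satisfy
\begin{equation}\label{ineq}
\bigl\|\,|D_1|-|D_2|\,\bigr\|_{\rm H.S.}\le\sqrt2\,\|D_1-D_2\|_{\rm H.S.}.
\end{equation}
The next two lemmas also apply to the restrictions of covariances to arbitrary subspaces.

\begin{lm}\label{basic}
\begin{enumerate}
\item Let $C_1$ be an inner product dominating a multiple of $C+C'$. If $S\approx S'$, then $S^{1/2}-S'^{1/2}$ is also Hilbert--Schmidt when computed in the completion for $C_1$. The converse holds if $C_1$ is equivalent to $C+C'$ on a subspace of finite codimension.
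\item The relation $\approx$ passes to subspaces. If it holds on a subspace of finite codimension, it holds on $X$.
\item If $S\approx S'$, then $C$ and $C'$ are equivalent on a subspace of finite codimension, and $\Lambda_S\cap\Lambda_{S'}$ is the annihilator in $\Lambda_S$ of a finite dimensional subspace of the radical of $\sigma$ in $X_S$. In particular $\Lambda_S=\Lambda_{S'}$ if both covariances are primary.
\item $\approx$ is an equivalence relation.
\end{enumerate}
\end{lm}
\begin{proof}
For a bounded operator $j$ we have $(j^*Sj)^{1/2}=|S^{1/2}j|$. By \eqref{ineq}, the Hilbert--Schmidt condition therefore passes from $S,S'$ to $j^*Sj,j^*S'j$. Taking for $j$ the canonical map between the completions gives the first assertions of (1) and (2). In the converse of (1), $j$ has dense and closed range, and we apply the same remark to a bounded right inverse of $j$. In the converse of (2), the projection $P=jj^*$ has finite corank, so $S^{1/2}-|S^{1/2}P|$ is Hilbert--Schmidt by \eqref{ineq}, and likewise for $S'$.

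(3) On the real completion $\widehat X$ for $C+C'$, the forms $C,C'$ are given by operators $c,1-c$, and $2c-1=S-S'$ is compact. This gives the first assertion. It also shows that $c$ and $1-c$ have closed range and finite dimensional kernel. Hence $\Lambda_S$ and $\Lambda_{S'}$ are the annihilators of $\ker c$ and $\ker(1-c)$ in the dual of $\widehat X$. By \eqref{unc} for $C'$, the image of $\ker(1-c)$ in $X_S$ lies in the radical of $\sigma$.

(4) If $S\approx S'\approx S''$, use (1) and (3) with $C_1=C+C'+C''$.
\end{proof}

For a real symmetric tensor $A=\sum A_{ij}x_i\otimes x_j\in X\otimes X$ put $C(A)=\sum A_{ij}C(x_i,x_j)$. The real part of a covariance $R$ is denoted by $C_R$.

\begin{lm}\label{test}
\begin{enumerate}
\item Let $S,R$ be covariances with $S\le cR$. If
\[ |C(A)-C_R(A)|^2\le c'\,(R\otimes R)(A,A) \]
for all real symmetric tensors $A$, then $S\approx R$.
\item If $S_1\approx\dots\approx S_r$ and the covariance $S$ is an affine combination of the $S_i$, then $S\approx S_1$.
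\end{enumerate}
\end{lm}
\begin{proof}
Suppose that $S\le cR$ and that on $K_R$
\begin{equation}\label{Y}
S-R=R^{1/2}Y+Y^*R^{1/2}
\end{equation}
with $Y$ Hilbert--Schmidt. Then $|R^{1/2}+Y|=(S+Y^*Y)^{1/2}$, which is also the modulus of the column operator with entries $S^{1/2}$ and $Y$. Two applications of \eqref{ineq} give $S\approx R$. So it suffices to establish \eqref{Y}.

(1) Identify $A$ with the operator $\sum A_{ij}(x_j,\cdot)x_i$ on $K_R$, and put $\Delta=S-R$. The hypothesis reads
\[ |\tr\Delta A|^2\le c'v(A),\qquad v(A):=\tr\bigl(ARA(1-R)\bigr). \]
By continuity it holds for all self-adjoint $A$ of finite rank which commute with $\Gamma$. On all self-adjoint operators of finite rank, $v$ is a non-negative quadratic form, and both $v(A)$ and $\tr\Delta A$ are invariant under $A\mapsto\Gamma A\Gamma$. Averaging over this involution gives
\[ |\tr\Delta A|^2\le c'v(A)\le c'\|R^{1/2}A\|_{\rm H.S.}^2 \]
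for all such $A$. By the Riesz theorem, $\tr\Delta A=2\operatorname{Re}\tr(Y^*R^{1/2}A)$ for a Hilbert--Schmidt operator $Y$. This is \eqref{Y}.

(2) Let $R=r^{-1}\sum S_i$. Then $S$ and the $S_i$ are dominated by multiples of $R$. On $K_R$ we have $S_i^{1/2}=R^{1/2}Z_i$ with $Z_i$ bounded, and $D=S_i^{1/2}-S_j^{1/2}$ is Hilbert--Schmidt by Lemma \ref{basic}(1). Thus $S_i-S_j$ has the form of the right side of \eqref{Y}, with $Y=\frac12(Z_i+Z_j)D$. Both $S-R$ and $S_1-R$ are real linear combinations of these differences, so $S\approx R\approx S_1$.
\end{proof}

\begin{lm}\label{shift}
If $\varphi\simeq\varphi'$, their GNS representations are quasi-equivalent. The same holds for their restrictions to any non-degenerate subspace.
\end{lm}
\begin{proof}
The relation $\simeq$ passes to subspaces. The GNS representation of $\varphi_{S,m}$ is $W(x)\mapsto e^{im(x)}\pi_S(W(x))$, so \cite{AY} settles the case $m=m'$. Every $\ell\in\Lambda_S$ has the form $2\operatorname{Im}\langle\zeta,\iota\,\cdot\rangle$ with $\zeta\in\mathfrak h$. A Weyl operator of $\pm\zeta$ implements the shift of the mean by $\ell$.
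\end{proof}

\section{Quasifree Representations of $sp(\infty)$}

From now on $\dim V=\infty$. Let $E$ be a real vector space of finite dimension $k\ge1$ with a non-degenerate symmetric form $b$. Choose an orthogonal basis $e_l$ with $b(e_l,e_l)=\epsilon_l=\pm1$. Give $X=V\otimes E$ the form $\sigma\otimes b$, again denoted by $\sigma$. The group $O=O(E)$ acts on $\A$ by $\alpha_g(W(x))=W(gx)$. It acts on states, covariances and functionals by composition with $g^{-1}$. We identify $sp(\infty)$ with the real symmetric tensors in $V\otimes V$.

\begin{defini}
For $A=\sum A_{ij}v_i\otimes v_j\in sp(\infty)$ let $Q(A)\in\A$ be the exponential $e^{iq(A)}$ of the self-adjoint closure of
\[ q(A)=\frac12\sum_l\epsilon_l\sum_{i,j}A_{ij}B(v_i\otimes e_l)B(v_j\otimes e_l). \]
For a representation $\pi$ of $\A$, we denote by $q_\pi$ the representation of $sp(\infty)$ given by the unitaries $\pi(Q(A))$. Intertwiners and quasi-equivalence refer to these unitaries. If $\pi$ is the GNS representation of $\varphi$, we write $q_\varphi$.
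\end{defini}

For $E=\R$ with the positive form and $\varphi=\varphi_S$, this is the representation $q_S$ of \cite{MS}. Changing the sign of $b$ and keeping $C$ gives the contragredient $\bar q_S$. Orthogonal sums of spaces $E$, with product states, give tensor products.

Let $F\subset V$ be non-degenerate with symplectic basis $v_1,\dots,v_n,v_1',\dots,v_n'$. We realize $\B(F\otimes E)$ on $L^2(E^n)$, so that $B(v_i\otimes e)$ is multiplication by $b(z_i,e)$. The linear action of $O$ on $E^n$ implements $\alpha$. Howe's theorem \cite[Theorem 6.1]{H} says that $O$ and the metaplectic group of $F$ generate each other's commutants on $L^2(E^n)$. Thus the $Q(A)$ with $A\in F\otimes F$ generate $\B(F\otimes E)^O$. For fixed $E$ we may therefore identify $q_\pi$ with the restriction of $\pi$ to the fixed point algebra $\A^O$.

\begin{lm}\label{rank}
Representations $q_\pi$ and $q_{\pi'}$ belonging to non-isometric spaces $E$ and $E'$ are disjoint.
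\end{lm}
\begin{proof}
Take $n\ge\dim E,\dim E'$. The commuting operators $q(\sum A_{ij}v_i\otimes v_j)$ are multiplication by $\frac12\sum A_{ij}b(z_i,z_j)$. Almost every $(z_1,\dots,z_n)$ spans $E$. Hence their joint spectral measure in $q_\pi$ is carried by the symmetric matrices having the rank and signature of $b$. These sets are disjoint for $E$ and $E'$.
\end{proof}

For a representation $\pi$ on $\mathcal H$, define $\widetilde\pi$ on $L^2(O,\mathcal H)$ by
\[ (\widetilde\pi(a)\xi)(g)=\pi(\alpha_g^{-1}(a))\xi(g). \]
The following reduction works for non-compact $O$, although $\A$ then has no averaging map onto $\A^O$. The map $J$ in the proof is familiar from crossed product duality \cite{L} and from quantum reference frames \cite{LMB}.

\begin{prop}\label{frame}
We have $q_\pi\prec q_{\pi'}$ if and only if $\widetilde\pi\prec\widetilde\pi'$. Moreover $q_\pi$ and $q_{\pi'}$ are disjoint if and only if $\widetilde\pi$ and $\widetilde\pi'$ are.
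\end{prop}
\begin{proof}
Fix a non-degenerate $F_0\subset V$ of dimension $2k$, and put $\A_1=\A(F_0^\perp\otimes E)$. Then $\pi=\mathrm{id}\otimes\pi_1$ on $L^2(E^k)\otimes\mathcal H_1$, where $\pi_1$ is a representation of $\A_1$. Since $\alpha$ is inner on the first factor, $\widetilde\pi\cong\mathrm{id}\otimes\widetilde\pi_1$.

The bases of $E$ form a conull subset of $E^k$, which is a copy of $GL(E)$. A Borel section for its closed subgroup $O$ identifies $E^k$, up to a null set, with a product measure space $O\times\Theta$ on which $O$ acts by left translation. For $a\in\A_1$, let $J(a)$ be multiplication by the operator valued function $(g,\theta)\mapsto\alpha_g(a)$. This element of $\A$ is invariant, because $\alpha_h(\alpha_{h^{-1}g}(a))=\alpha_g(a)$. Thus $J:\A_1\to\A^O$ is a homomorphism. After the substitution $g\mapsto g^{-1}$, the representation $\pi\circ J$ is a multiple of $\widetilde\pi_1$.

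On the other hand, the restriction of $\widetilde\pi$ to $\A^O$ is a multiple of $q_\pi$. Both the relation $\prec$ and the existence of a non-zero intertwiner pass to subalgebras. So each of these properties passes from $\widetilde\pi,\widetilde\pi'$ to $q_\pi,q_{\pi'}$, then to $\widetilde\pi_1,\widetilde\pi_1'$, and then back to $\widetilde\pi,\widetilde\pi'$.
\end{proof}

\section{Mixtures of Quasifree States}

In this section $X$ is an arbitrary symplectic space. Let $\Omega$ be a standard Borel space and let $\varphi_\omega=\varphi_{S_\omega,m_\omega}$, $\omega\in\Omega$. We assume that $\omega\mapsto s_\omega=(C_\omega,m_\omega)$ is a Borel map into a \emph{finite dimensional} vector space $\D$ of pairs consisting of a symmetric form and a functional.

For a probability measure $\lambda$ on $\Omega$, apply the GNS construction to the state
\[ f\otimes a\mapsto\int f(\omega)\varphi_\omega(a)\,d\lambda(\omega) \]
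of the algebraic tensor product $L^\infty(\lambda)\otimes\A$. We obtain a cyclic vector $\xi$, a representation $\Pi_\lambda$ of $\A$, and a copy of $L^\infty(\lambda)$ in the commutant of $M=\Pi_\lambda(\A)''$. An operator which commutes with $M$ and $L^\infty(\lambda)$ and kills $\xi$ is zero. In particular $\Pi_\lambda$ is quasi-equivalent to the GNS representation of $\int\varphi_\omega\,d\lambda$. If $\mu\ll\lambda$, then $\Pi_\mu$ is the restriction of $\Pi_\lambda$ to the range of the indicator function of $\{d\mu/d\lambda>0\}$.

\begin{thm}\label{mix}
Assume the following.
\begin{enumerate}
\item[(a)] $S_\omega\approx S_{\omega'}$ implies $\Lambda_{S_\omega}=\Lambda_{S_{\omega'}}$.
\item[(b)] $\kappa$ is a Borel map from $\Omega$ to a standard Borel space, and $\kappa(\omega)=\kappa(\omega')$ if and only if $\varphi_\omega\simeq\varphi_{\omega'}$.
\end{enumerate}
Then $\Pi_\mu\prec\Pi_{\mu'}$ if and only if $\kappa_*\mu\ll\kappa_*\mu'$. The two representations are disjoint if and only if $\kappa_*\mu$ and $\kappa_*\mu'$ are mutually singular.
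\end{thm}

The main step is the next lemma. Separating Gaussian laws by quadratic statistics is classical. Here we condition on all functions of $\omega$ which already belong to $M$, and show that quadratic statistics would otherwise produce a new one.

\begin{lm}\label{centre}
Under (a) and (b), every bounded Borel function of $\kappa$ belongs to $M=\Pi_\lambda(\A)''$.
\end{lm}
\begin{proof}
\emph{Step 1. Conditioning.} Replacing $\lambda$ by an equivalent measure, we may assume that $s$ is integrable. We have $L^\infty(\lambda)\cap M=L^\infty(\F)$ for a sub-$\sigma$-algebra $\F$. Let $\lambda_\omega$ be the conditional measures given $\F$. The barycentre $\bar s_\omega=\int s\,d\lambda_\omega$ defines a covariance $R_\omega$ and a mean $\bar m_\omega$. For almost every $\omega$ the point $s_\omega$ lies in the support of $s_*\lambda_\omega$, while $\bar s_\omega$ lies in the relative interior of the convex hull of this support. Hence $R_\omega+\varepsilon(R_\omega-S_\omega)\ge0$ for some $\varepsilon>0$, that is,
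\begin{equation}\label{dom}
S_\omega\le c_\omega R_\omega,\qquad 1\le c_\omega<\infty.
\end{equation}

\emph{Step 2. Tests.} Let $X_0$ be the common kernel of the functionals occurring in $\D$. It has finite codimension. For a finite dimensional non-degenerate $F\subset X$, let $\mathcal T_F$ be the real vector space of operators
\[ T=\sum A_{ij}B(x_i)B(x_j)+B(y),\qquad x_i\in X_0\cap F^\perp,\quad y\in F^\perp, \]
with $A$ real symmetric. They are essentially self-adjoint in the Schr\"odinger representation, and $e^{itT}\in\A$ commutes with $\B(F)$. By Wick's formula, the mean and variance of $T$ in the state with parameter $s=(C,m)\in\D$ are
\[ \eta_T(s)=C(A)+m(y),\qquad v_S(T)=2(S\otimes S)(A,A)+C(y,y). \]
Here $\eta_T\in\D^*$, and \eqref{dom} gives $v_{S_\omega}\le c_\omega^2v_{R_\omega}$.

Let $G\subset\D^*$ be the closure of $\{\eta_T: T\in\mathcal T_F,\ v_R(T)<1\}$, and put $\mathcal N_R^F=\bigcap_{\varepsilon>0}\varepsilon G$. Since $G$ is closed, convex and symmetric, $\mathcal N_R^F$ is a linear subspace, and $G$ is the sum of $\mathcal N_R^F$ and a compact set. Consequently, if $\mathcal N_R^F$ annihilates $\delta\in\D$, then for some $c$
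\begin{equation}\label{bound}
|\eta_T(\delta)|^2\le c\,v_R(T)\qquad(T\in\mathcal T_F).
\end{equation}

\emph{Step 3. Measurable choice of tests.} Fix a Euclidean norm on $\D^*$. The variance $v_S(T)$ is a polynomial of degree at most two on $\D$. So the pairs $(\eta_T,v_\bullet(T))$ lie in a finite dimensional space, and we can choose $T_1,T_2,\ldots\in\mathcal T_F$ whose pairs are dense among them. Then
\[ \operatorname{dist}(\eta,\mathcal N_R^F)=\lim_{n\to\infty}\inf\{|\eta-\eta_{T_j}|: v_R(T_j)<1/n\}. \]
It follows that the orthogonal projection $p^F_\omega$ onto $\mathcal N^F_{R_\omega}$ is $\F$-measurable.

Fix $\eta\in\D^*$ and $t\in\R$, and put $f^F(\omega)=(p_\omega^F\eta)(s_\omega)$. Let $j(n,\omega)$ be the first $j$ such that $|\eta_{T_j}-p^F_\omega\eta|<1/n$ and $v_{R_\omega}(T_j)<1/n$. This index is $\F$-measurable, so
\[ U_n=\sum_j1_{\{j(n,\cdot)=j\}}\Pi_\lambda(e^{itT_j}) \]
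is a unitary in $M$. In the state $\varphi_\omega$, the operator $T_{j(n,\omega)}$ has mean tending to $f^F(\omega)$ and variance at most $c_\omega^2/n$. By dominated convergence, $U_n\xi\to e^{itf^F}\xi$. A weak cluster point of $(U_n)$ is thus a contraction $a_F\in M$ which commutes with $\Pi_\lambda(\B(F))$ and satisfies $a_F\xi=e^{itf^F}\xi$.

\emph{Step 4. Passage to the centre.} The projections $p^F_\omega$ decrease as $F$ increases. Choose an increasing sequence $F_n$ along which $\int\operatorname{rank}p^F_\omega\,d\lambda$ tends to its infimum. For each $\omega$ the sequence $p_\omega^{F_n}$ is eventually equal to a projection $p_\omega$. By the choice of $F_n$, we have $\lambda\{p^F\ne p\}\to0$ along the net of all $F$.

Put $f(\omega)=(p_\omega\eta)(s_\omega)$. A weak cluster point $a$ of the net $(a_F)$ lies in the centre of $M$ and satisfies $a\xi=e^{itf}\xi$. The difference $a-e^{itf}$ commutes with $M$ and $L^\infty(\lambda)$, so it vanishes. As $t$ is arbitrary, $f$ is $\F$-measurable. It therefore equals its conditional expectation $(p_\omega\eta)(\bar s_\omega)$. Let $\eta$ run through a basis of $\D^*$. We conclude that for almost every $\omega$ there is an $F$ for which \eqref{bound} holds with $R=R_\omega$ and $\delta=s_\omega-\bar s_\omega$.

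\emph{Step 5. Conclusion.} Take $y=0$ in \eqref{bound}. By \eqref{dom} and Lemma \ref{test}(1), $S_\omega\approx R_\omega$ on $X_0\cap F^\perp$, and hence on $X$. Next take $A=0$. Then $m_\omega-\bar m_\omega$ is $C_{R_\omega}$-bounded on $F^\perp$. The projections for $X=F\oplus F^\perp$ are bounded by \eqref{unc}, so $m_\omega-\bar m_\omega\in\Lambda_{R_\omega}$.

Almost every conditional measure is thus carried by a set $\Omega_0$ on which $(R_\omega,\bar m_\omega)$ is a constant $(R,\bar m)$, and on which $S_\omega\approx R$ and $m_\omega-\bar m\in\Lambda_R$. By (a), all the norms $C_\omega$ with $\omega\in\Omega_0$ are equivalent. In finite dimension a barycentre belongs to the convex hull of any set of full measure. So $C_R$ is a finite convex combination of these $C_\omega$, and is equivalent to them. It follows that all states in $\Omega_0$ are related by $\simeq$. By (b), $\kappa$ is constant on $\Omega_0$. Hence $\kappa$ is $\F$-measurable up to a null set.
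\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}]
Let $\lambda=(\mu+\mu')/2$. Let $e,e'\in L^\infty(\lambda)$ be the projections defining $\Pi_\mu$ and $\Pi_{\mu'}$. By Lemma \ref{centre}, the indicator functions of sets $\kappa^{-1}(\cdot)$ are central projections of $M$. Therefore $\Pi_\mu\prec\Pi_{\mu'}$ implies $\kappa_*\mu\ll\kappa_*\mu'$, and singular image measures give disjoint representations.

Conversely, let $\kappa_*\mu\ll\kappa_*\mu'$. Let $z$ be a central projection of $M$ with $ze'=0$. We must show that $ze=0$. Using Kaplansky's theorem, choose recursively finite dimensional non-degenerate subspaces $F_1\subset F_2\subset\cdots$, a dense sequence starting with $0$ in each $F_n$, and contractions $a_n\in\B(F_{n+1})$, such that
\[ \|(\Pi_\lambda(a_n)-z)\Pi_\lambda(W(x))\xi\|<2^{-n} \]
whenever $x$ is among the first $n$ terms of the sequences in $F_1,\dots,F_n$. Put $X_\infty=\bigcup F_n$.

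Since $ze'=0$, there is a $\mu'$-conull Borel set $\Omega'$ on which
\[ \sum_n\varphi_\omega(W(x)^*a_n^*a_nW(x))<\infty \]
for every $x$ in the chosen sequences. For $\omega\in\Omega'$, then, $a_n\to0$ strongly in the GNS representation of $\varphi_\omega|\A(X_\infty)$. By (b) and Lemma \ref{shift}, the same holds whenever $\kappa(\omega)\in\kappa(\Omega')$. The analytic set $\kappa(\Omega')$ is conull for $\kappa_*\mu'$, hence for $\kappa_*\mu$. Thus $\varphi_\omega(a_n^*a_n)\to0$ for $\mu$-almost every $\omega$, and $ze\xi=\lim e\Pi_\lambda(a_n)\xi=0$. So $ze=0$.

Finally, if the image measures are not singular, we apply this to the normalized restriction of $\mu$ to the inverse image of a set on which $\kappa_*\mu$ is non-zero and absolutely continuous. It shows that $\Pi_\mu$ and $\Pi_{\mu'}$ are not disjoint.
\end{proof}

\section{Quasi-equivalence of Quasifree Representations of $sp(\infty)$}

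Suppose that $\varphi=\varphi_{S,m}$ and $\varphi'=\varphi_{S',m'}$ are states on $X=V\otimes E$ with $S\approx S'$. Put
\[ H=\{g\in O: gS\approx S\},\qquad \Lambda_0=\bigcap_{h\in H}h(\Lambda_S\cap\Lambda_{S'}). \]
Let $L,L'$ be the images of $m+\Lambda_S$ and $m'+\Lambda_{S'}$ in $X^*/\Lambda_0$. We shall see that $HL$ and $HL'$ are semi-algebraic subsets of a finite dimensional subspace $Z$. Denote their closures in the Euclidean topology by $\Sigma$ and $\Sigma'$. We put $\dim\emptyset=-1$.

\begin{thm}\label{main}
Let $\varphi=\varphi_{S,m}$ and $\varphi'=\varphi_{S',m'}$ be arbitrary quasifree states on $V\otimes E$ and $V\otimes E'$.
\begin{enumerate}
\item If there is no isometry $g$ of $E'$ onto $E$ with $gS'\approx S$, then $q_\varphi$ and $q_{\varphi'}$ are disjoint.
\item Otherwise, identify $E'$ with $E$ by any such isometry, so that $S\approx S'$. Then
\begin{enumerate}
\item $q_\varphi\sim q_{\varphi'}$ if and only if $\Sigma=\Sigma'$;
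\item $q_\varphi\prec q_{\varphi'}$ if and only if $\Sigma\subset\Sigma'$ and $\dim\Sigma=\dim\Sigma'$;
\item $q_\varphi$ and $q_{\varphi'}$ are disjoint if and only if
\[ \dim(\Sigma\cap\Sigma')<\max(\dim\Sigma,\dim\Sigma'). \]
\end{enumerate}
\end{enumerate}
\end{thm}

In the next three lemmas we assume $S\approx S'$.

\begin{lm}\label{alg}
$H$ is a real algebraic subgroup of $O$. The space $\Lambda_0$ is the annihilator in $\Lambda_S$ of a finite dimensional subspace of the radical of $\sigma$ in $X_S$, and likewise for $S'$. The span $Z$ of $HL\cup HL'$ is finite dimensional, and $H$ acts polynomially on it.
\end{lm}
\begin{proof}
$H$ is a group by Lemma \ref{basic}(4). On $O$ the inverse $g^{-1}$ is the $b$-adjoint of $g$, which is linear in $g$. So $g\mapsto gS$ is a polynomial map into a finite dimensional space. By Lemma \ref{test}(2), $H$ is the inverse image of the affine hull of $HS$. Hence it is algebraic.

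A functional $\ell$ lies in $\Lambda_0$ if and only if $\ell\circ h\in\Lambda_S\cap\Lambda_{S'}$ for all $h\in H$. This condition is linear in $h\in\operatorname{End}E$, so finitely many $h$ suffice. Since $h\Lambda_S=\Lambda_{hS}$ and $hS\approx hS'\approx S$, the second assertion follows from Lemma \ref{basic}(3). Thus $L$ and $L'$ are finite dimensional. The last assertion follows because $\ell\circ g^{-1}$ is linear in $g$.
\end{proof}

Let $\nu$ be the image, under $f(h,z)=hz$, of a probability measure on $H\times L$ equivalent to the product of Haar and Lebesgue measure. Define $\nu'$ in the same way.

\begin{lm}\label{haus}
$\Sigma$ is semi-algebraic and is the support of $\nu$. If $d=\dim\Sigma$, then $\nu$ is equivalent to $d$-dimensional Hausdorff measure on $\Sigma$.
\end{lm}
\begin{proof}
The statement on the support is clear. Let $d$ be the maximal rank of the polynomial map $f$. By equivariance it is attained on every component of $H\times L$. The set $U$ where it is attained is therefore open, dense, conull and semi-algebraic. By the constant rank theorem, $U$ is covered by countably many charts in which $f$ is a projection onto a $d$-dimensional submanifold. So $\nu$ is equivalent to $d$-dimensional Hausdorff measure on $f(U)$. By the Tarski--Seidenberg theorem, $f(U)$ is semi-algebraic, and its dimension is $d$. Its closure is $\Sigma$, and $\dim(\Sigma\setminus f(U))<d$ by \cite[Section 2.8]{BCR}.
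\end{proof}

\begin{lm}\label{cond}
There are a covariance $S_0\approx S$ with $\Lambda_{S_0}=\Lambda_0$, and a basis $\ell_1,\dots,\ell_r$ of $\Lambda_S$ modulo $\Lambda_0$, such that
\[ \varphi=\int_{\R^r}\varphi_{S_0,\,m+\ell_t}\,d\gamma(t),\qquad\ell_t=\sum t_i\ell_i, \]
where $\gamma$ is the standard Gaussian measure.
\end{lm}
\begin{proof}
Let $P$ be the orthogonal projection of $X_S$ onto the subspace in Lemma \ref{alg}. Let the $\ell_i$ be the inner products with an orthonormal basis of that subspace. Since it lies in the radical of $\sigma$, the form
\[ S_0(x,y)=S((1-P)x,(1-P)y) \]
is a covariance. Its real part is $C-\sum\ell_i\otimes\ell_i$, and $\Lambda_{S_0}=\Lambda_0$. It agrees with $S$ on $\bigcap\ker\ell_i$, so $S_0\approx S$. The integral formula is checked on the operators $W(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rank} we may assume $E=E'$. Replacing $\varphi'$ by $g\varphi'$ does not change $q_{\varphi'}$. Let $\pi,\pi'$ be the GNS representations. By Proposition \ref{frame} it suffices to compare $\widetilde\pi$ and $\widetilde\pi'$.

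Let $\lambda$ be a probability measure on $O$ equivalent to Haar measure. Then $\widetilde\pi$ is the representation $\Pi_\lambda$ of the family $g\mapsto g\varphi$. Indeed, let $\xi_\varphi$ be the GNS vector and realize $\widetilde\pi$ on $L^2(O,\lambda;\mathcal H)$. The constant function $\xi_\varphi$ gives the required state. The subspace it generates under $L^\infty(O)$ and $\widetilde\pi(\A)$ contains the functions $g\mapsto u(g)\pi(\alpha_g^{-1}W(gx))\xi_\varphi=u(g)\pi(W(x))\xi_\varphi$, $u\in L^\infty(O)$, as one sees by approximating $g\mapsto gx$ by simple functions. So it is the whole space.

(2) By Lemma \ref{cond}, $\widetilde\pi\sim\Pi_\mu$, where $\mu=\lambda\times\gamma$ and the family is
\[ (g,t)\mapsto g\varphi_{S_0,\,m+\ell_t}\qquad\text{on }O\times\R^r. \]
In the same way $\widetilde\pi'\sim\Pi_{\mu'}$. Let $\Omega$ be the disjoint union of the two parameter spaces. The covariances and means in this family span a finite dimensional space. Two of the covariances, with group parameters $g$ and $g'$, are related by $\approx$ exactly when $gH=g'H$. In that case both have the space $g\Lambda_0=g'\Lambda_0$ of bounded functionals. So hypothesis (a) of Theorem \ref{mix} holds.

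Choose a Borel section $c:O/H\to O$ and write $g=c(gH)h(g)$. Put
\[ \kappa(g,t)=\bigl(gH,\ h(g)(m+\ell_t)+\Lambda_0\bigr)\in O/H\times Z, \]
and similarly on the second part of $\Omega$. Then (b) holds. Under $g\mapsto(gH,h(g))$, Haar measure is equivalent to the product of a quasi-invariant measure $\tau$ on $O/H$ and Haar measure on $H$. Hence $\kappa_*\mu$ and $\kappa_*\mu'$ are equivalent to $\tau\times\nu$ and $\tau\times\nu'$.

By Theorem \ref{mix}, $q_\varphi\prec q_{\varphi'}$ if and only if $\nu\ll\nu'$, and the representations are disjoint if and only if $\nu\perp\nu'$. A semi-algebraic set is null for $d$-dimensional Hausdorff measure exactly when its dimension is less than $d$. So Lemma \ref{haus} turns these conditions into (a), (b) and (c).

(1) Apply the construction above to the pairs $(\varphi,\varphi)$ and $(\varphi',\varphi')$ separately. No covariance of the first family is related by $\approx$ to one of the second. Theorem \ref{mix} therefore applies to the union of the families, with $\kappa$ taking values in the disjoint union of the two target spaces. The image measures are singular.
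\end{proof}

\begin{cor}\label{primary}
Let $S$ and $S'$ be primary. Then $q_\varphi\sim q_{\varphi'}$ if and only if $g\varphi'\simeq\varphi$ for some isometry $g$ of $E'$ onto $E$. Otherwise the two representations are disjoint.
\end{cor}
\begin{proof}
In case (2) of the theorem, Lemma \ref{basic}(3) gives $\Lambda_0=\Lambda_S=\Lambda_{S'}$. So $L$ and $L'$ are points, and $\nu,\nu'$ are carried by two $H$-orbits. If $m-hm'\in\Lambda_S$ for some $h\in H$, the orbits coincide. Otherwise they are disjoint and $\nu\perp\nu'$.
\end{proof}

\section{Even and Odd Parts and Tensor Products}

In this section $S,S'$ are covariances on $V$. The representations $q_S^\pm$ are the restrictions of $q_S$ to the even and odd parts of the Fock space.

\begin{thm}\label{pm}
Let $\epsilon,\epsilon'\in\{+,-\}$. Unless $\varphi_S\simeq\varphi_{S'}$, the representations $q_S^\epsilon$ and $q_{S'}^{\epsilon'}$ are disjoint. If $\varphi_S\simeq\varphi_{S'}$, there are three cases.
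\begin{enumerate}
\item If neither $S$ nor $S'$ is a basis projection, then $q_S^\epsilon\sim q_{S'}^{\epsilon'}$.
\item If both are, then $q_S^\epsilon$ and $q_{S'}^{\epsilon'}$ are unitarily equivalent for $\epsilon=\epsilon'$ and disjoint for $\epsilon\ne\epsilon'$.
\item If only $S$ is, then $q_{S'}^{\epsilon'}\sim q_S^+\oplus q_S^-$, and this is not quasi-equivalent to $q_S^\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (2) of Theorem \ref{main} we have $H=\{\pm1\}$ and $\Lambda_0=\Lambda_S\cap\Lambda_{S'}$. The sets $\Sigma,\Sigma'$ are linear subspaces meeting only in $0$. So $q_S\sim q_{S'}$ if $\varphi_S\simeq\varphi_{S'}$, and they are disjoint otherwise.

If $S$ is not a basis projection, $\iota V$ is not dense in $\mathfrak h$. Choose $\zeta\ne0$ with $\operatorname{Im}\langle\zeta,\iota V\rangle=0$. The sign of the field operator of $\zeta$ is a unitary in $\pi_S(\A)'$ which exchanges the even and odd parts. Hence $q_S^+\cong q_S^-\sim q_S$.

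If $S$ is a basis projection, $\pi_S$ is irreducible. Averaging over $\{\pm1\}$ shows that $\pi_S(\A^O)''$ consists of all operators commuting with the parity. So $q_S^+$ and $q_S^-$ are irreducible and inequivalent. This proves (1) and (3).

In (2), $\varphi_{S'}$ is the state of a vector in the Fock space of $S$. This vector is an eigenvector of the parity, since the state is even. It is not orthogonal to the vacuum by \cite[Lemma 5.5]{A}, so it is even. The unitary intertwiner of $\pi_{S'}$ and $\pi_S$ therefore preserves parity.
\end{proof}

\begin{remark}
Case (3) occurs. Let $S$ be a basis projection which splits along $V=\R^2\oplus V_1$, and obtain $S'$ by doubling $C$ on $\R^2$. The norms are equivalent, and the operator in condition (2) of \cite[Theorem 7.1]{MS} has finite rank. Yet $q_S^+$ is irreducible, while $q_{S'}^+$ is not a factor representation. Thus that theorem, and Lemma 7.8 of \cite{MS}, fail as stated for this pair.
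\end{remark}

For tensor products it is convenient to write $q_{S,+1}=q_S$ and $q_{S,-1}=\bar q_S$.

\begin{thm}\label{tensor}
Let $S_1,\dots,S_k$ and $S'_1,\dots,S'_{k'}$ be primary covariances on $V$, and let $\epsilon_i,\epsilon'_l\in\{\pm1\}$. Then
\[ \bigotimes_{i=1}^kq_{S_i,\epsilon_i}\sim\bigotimes_{l=1}^{k'}q_{S'_l,\epsilon'_l} \]
if and only if $k=k'$ and, after a permutation, $\epsilon_i=\epsilon_i'$ and $\varphi_{S_i}\simeq\varphi_{S_i'}$ for all $i$. Otherwise the two products are disjoint.
\end{thm}
\begin{proof}
The products belong to primary covariances $S,S'$ with real parts $C=\bigoplus C_i$ and $C'=\bigoplus C'_l$. Sufficiency follows from Corollary \ref{primary}. If the products are not disjoint, the corollary gives an isometry $g$ with $g\varphi_{S'}\simeq\varphi_S$. Write $ge'_l=\sum_ig_{il}e_i$. Then $(g^{-1})_{li}=\epsilon_i\epsilon'_lg_{il}$.

Both $g$ and $g^{-1}$ are bounded for the norms $C'$ and $C$. Evaluating them on $v\otimes e'_l$ and $v\otimes e_i$ shows that $C_i$ and $C'_l$ are equivalent whenever $g_{il}\ne0$. Choose one inner product on $V$ in each equivalence class that occurs, and use these to complete $V\otimes E$ and $V\otimes E'$. The adjoint of $g$ is then its transpose $g^t$.

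By Lemma \ref{basic}(1), $g^tCg-C'$ is Hilbert--Schmidt. So is $Cg-(g^t)^{-1}C'$, whose entries are $g_{il}(C_i-\epsilon_i\epsilon'_lC'_l)$. The operators $C_i,C'_l$ are positive and invertible on an infinite dimensional space. Hence $\epsilon_i=\epsilon'_l$ whenever $g_{il}\ne0$, and $g$ is unitary.

It follows that $S^{1/2}g-gS'^{1/2}$ is Hilbert--Schmidt. Its entries are $g_{il}(S_i^{1/2}-S_l'^{1/2})$, conjugated by $\Gamma$ when $\epsilon_i=-1$. Thus $\varphi_{S_i}\simeq\varphi_{S'_l}$ whenever $g_{il}\ne0$. A non-zero term of $\det g$ supplies the permutation.
\end{proof}

\begin{remark}
Primarity cannot be dropped from Corollary \ref{primary} or Theorem \ref{tensor}. Let $P$ be a basis projection, choose $\ell\in V^*\setminus\Lambda_P$, and put $S=P+\ell\otimes\ell$. Then $S\approx P$ and $\Lambda_S=\Lambda_P+\R\ell$, so $q_S$ and $q_P$ are disjoint. For the covariances $S\oplus P$ and $S\oplus S$ we have $H=O(2)$ and $Z=\R^2$. Here $L$ is a line through $0$ and $L'=Z$, so $\Sigma=\Sigma'$. Therefore
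\[ q_S\otimes q_P\sim q_S\otimes q_S. \]
\end{remark}

\section{Structure of the von Neumann Algebras}

In this section $S$ is a primary covariance on $X=V\otimes E$, and $X_S$ is assumed to be separable. Put $\pi=\pi_S$, $M=\pi(\A)''$ and $\mathcal M=\pi(\A^O)''$, so that $\mathcal M$ is the algebra generated by $q_\pi$. By Lemma \ref{basic}(3) and \cite{AY}, $H=\{g:gS\approx S\}$ is the group of all $g$ for which $\alpha_g$ extends to an automorphism of $M$. Let $N\subset H$ consist of those $n$ for which the extension is inner, and let $u_n\in M$ implement it.

\begin{thm}\label{structure}
We have $\mathcal M=M^H$ and $\mathcal M'\cap M=\{u_n:n\in N\}''$. In particular the centre of $\mathcal M$ consists of the $H$-invariant elements of $\{u_n\}''$.
\end{thm}
\begin{proof}
We prove $\pi(\A^O)''=M^H$ more generally for $X=(V\otimes E)\oplus X_2$, where $O$ acts trivially on the symplectic space $X_2$. The group $H$ is closed as in Lemma \ref{alg}, and the map $J$ of Proposition \ref{frame} is defined as before, with $X_2$ included in $\A_1$. The inclusion $\pi(\A^O)''\subset M^H$ is clear.

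Let $\widetilde M=\widetilde\pi(\A)''$. Left translations implement a continuous action of $O$ on $\widetilde M$ which extends $\alpha$. Write
\[ \widetilde M=B(L^2(O))\,\overline\otimes\,B(L^2(\Theta))\,\overline\otimes\,\widetilde M_1,\qquad\widetilde M_1=\widetilde\pi(\A_1)'', \]
using $L^2(E^k)=L^2(O\times\Theta)$. The action is conjugation by left translations on the first factor, trivial on the second, and some action $\beta$ on the third. By the commutation theorem for crossed products \cite[Section X.1]{T}, its fixed point algebra is generated by the right translations, by $B(L^2(\Theta))$, and by the fields $g\mapsto\beta_g(y)$ with $y\in\widetilde M_1$. The first two lie in $\widetilde\pi(\B(F_0\otimes E)^O)$, and the fields lie in $\widetilde\pi(J(\A_1))''$. Hence
\begin{equation}\label{fix}
\widetilde M^O=\widetilde\pi(\A^O)''=1\otimes\pi(\A^O)''.
\end{equation}

Lemma \ref{centre} applies to the family $g\varphi_S$ with $\kappa(g)=gH$, and gives $L^\infty(O/H)\subset\widetilde M$. Write $g=c(gH)h(g)$ as before. Approximating $c(\cdot)x$ by simple functions, we see that $\widetilde M$ contains the field
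\[ g\mapsto\pi\bigl(\alpha_g^{-1}W(c(gH)x)\bigr)=\pi\bigl(\alpha_{h(g)}^{-1}W(x)\bigr). \]
Let $y\in M^H$. By separability, $y$ is the strong limit of a bounded sequence $\pi(a_j)$, where the $a_j$ are linear combinations of Weyl operators. Then $\pi(\alpha_h^{-1}a_j)\to y$ strongly for each $h\in H$. So $1\otimes y\in\widetilde M$, and \eqref{fix} gives $y\in\pi(\A^O)''$.

For the second formula we return to $X=V\otimes E$ and use purification, as in \cite{A}. Let $X_2$ be the symplectic complement of $\iota X$ in $\mathfrak h$. Since $S$ is primary, $X_2$ is non-degenerate and $X\oplus X_2$ is dense in $\mathfrak h$. By Araki's duality (see \cite[Lemma 2.4]{MS}), the Weyl operators of $X_2$ generate $M'$. Apply the first part to the Fock state of $X\oplus X_2$, which is pure. A unitary implementing $g\oplus1$ commutes with $M'$, so the group $H$ for this state is $N$. We obtain $(\mathcal M\cup M')''=\{u_n\}'$, and we take commutants.
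\end{proof}

Thus $q_\pi$ is a factor representation if $N$ is trivial. If $S$ is a basis projection, then $N=H$, and the implementers of $H$ generate the commutant of $q_\pi$. For $E=\R$ this is the decomposition $q_S=q_S^+\oplus q_S^-$ into inequivalent irreducible parts found in \cite[Section 5]{MS}.

\end{document}
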